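# On the stability of a periodic flame front with an Arrhenius kinetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the time-dependent "temperature–front" system that models a flame in a solid made of thin periodic layers. Alibaud and Namah constructed its travelling waves and computed their speed as the period tends to zero. We determine when the flame actually follows these waves. The answer is given by an explicit effective Zeldovich number $Z$. For small periods, the waves are nonlinearly stable in the whole plane if $Z<Z_*$ and nonlinearly unstable if $Z>Z_*$. The threshold lies between $\frac32+\sqrt2$ and $3$, and it equals $\frac32+\sqrt2$ when the curvature coefficient vanishes with the period. For large periodic data we prove global existence and homogenize the Cauchy problem, and we show that the basin of attraction does not shrink with the period. As an application, layering alone can destabilize a flame of arbitrarily low activation energy.

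## 1. Introduction

A flame travels to the left through a solid $\mathbb R_x\times\mathbb R_y$ whose horizontal layers are repeated with period $\varepsilon$. The unburnt region is $\{x<\xi(y,t)\}$ and its temperature is $T(x,y,t)$. Following Alibaud and Namah [1], we describe the propagation by

$$
\begin{cases}
b\,T_t-\operatorname{div}(a\nabla T)=0, & x<\xi,\\
\xi_t+R\big(\frac y\varepsilon,T\big)\sqrt{1+\xi_y^2}=\mu\,\dfrac{\xi_{yy}}{1+\xi_y^2}, & x=\xi,
\end{cases}\tag{1.1}
$$

with the boundary conditions

$$
a\,\frac{\partial T}{\partial\nu}=\frac{-g\,\xi_t}{\sqrt{1+\xi_y^2}}\quad\text{at }x=\xi,\qquad T\to0\quad\text{as }x\to-\infty.\tag{1.2}
$$

Here $\nu$ is the outward normal and $\mu>0$ is the curvature coefficient. The diffusivity $a$, the heat capacity $b$ and the heat release $g$ are evaluated at $z=y/\varepsilon$. The model case for the combustion rate is the Arrhenius law

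$$R(z,T)=A(z)\,e^{-E(z)/T},\tag{1.3}$$

extended by zero for $T\le0$. We make the following assumptions.

- **(A1)** Each $f=a,b,g$ is measurable and $1$-periodic, with $0<f_m\le f\le f_M$.
- **(A2)** $R:\mathbb R^2\to[0,R_M]$ is measurable and $1$-periodic in $z$, and nondecreasing and $C^1$ in $T$. The derivative $R_T$ is bounded and Lipschitz in $T$, uniformly in $z$.
- **(A3)** $R(\cdot,T)=0$ for $T\le0$, and $\operatorname{ess\,inf}R(\cdot,T)>0$ for $T>0$.
- **(A4)** $\mu=\mu(\varepsilon)$ satisfies $\mu/\varepsilon\to\lambda\in(0,+\infty]$ and $\mu\to\mu_0\in[0,+\infty)$ as $\varepsilon\downarrow0$.

The law (1.3) is covered when $A$ and $E$ satisfy (A1).

Let us review what is known. Travelling waves are constructed in [1]. The later paper [2] obtains them for all periods and general degenerate kinetics, when only the prefactor varies. By [1], the front temperature of the waves tends to $T_*=\bar g/\bar b$ as $\varepsilon\downarrow0$, where bars denote mean values. Their speed tends to $c^0=\mathfrak c(T_*)$, where $\mathfrak c(T)$ is defined by the periodic cell problem

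$$-\mathfrak c(T)+R(z,T)\sqrt{1+(w^T_z)^2}=\lambda\,\frac{w^T_{zz}}{1+(w^T_z)^2}.\tag{1.4}$$

For $\lambda=+\infty$ this means $w^T=0$ and $\mathfrak c(T)=\int_0^1R(z,T)\,dz$. Vertical striations are homogenized in [3]. The papers [1, 2] do not address the Cauchy problem or stability. They therefore leave open whether $c^0$ is the rate at which the solid really burns.

Stability is understood in two simpler situations. If $R$ does not depend on $T$, the front obeys a comparison principle and converges to a wave, see [5, 6, 18]. If the solid is homogeneous, the wave is planar and explicit, and it starts to oscillate at high activation energy. This goes back to Matkowsky and Sivashinsky [17]. For the homogeneous one-phase model without curvature, Frankel and Roytburd [9] analyzed the one-dimensional Hopf bifurcation. Numerical and formal studies of the dynamics in one and two dimensions are given in [10] and [8]. For nonlinear stability theories of planar fronts, see [4, 12, 13]. The full system (1.1)–(1.2) has no comparison principle, its coefficients are discontinuous, and its waves are corrugated and not explicit.

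Our first purpose is to give a sharp stability criterion for this system. With $w=w^{T_*}$, define the *effective Zeldovich number*

$$
Z:=\frac{T_*\,\mathfrak c'(T_*)}{\mathfrak c(T_*)}
=\frac{T_*}{c^0}\,\frac{\int_0^1R_T(z,T_*)\,e^{-c^0w/\lambda}\,dz}{\int_0^1(1+w_z^2)^{-1/2}\,e^{-c^0w/\lambda}\,dz}.\tag{1.5}
$$

We assume throughout that $Z>0$, which is true for (1.3). We prove that, for small $\varepsilon$, the wave is nonlinearly stable if $Z<Z_*$ and nonlinearly unstable if $Z>Z_*$. The perturbations need not be periodic. The threshold depends only on

$$\beta:=\mu_0\,\bar b/a_h,\qquad a_h:=\big(\overline{1/a}\big)^{-1}.$$

It rises from $\frac32+\sqrt2$ at $\beta=0$ to $3$ at $\beta=2$, and is constant afterwards. For perturbations having the period of the medium, the threshold is always $3$.

Our second purpose is to homogenize the evolution itself. For large $\varepsilon$-periodic data and small $\varepsilon$, the solution is global. It converges to the solution of a one-dimensional free boundary problem with kinetic law $\mathfrak c$. If $Z<3$, the wave attracts a set of data that does not depend on $\varepsilon$, and the burning rate of these solutions tends to $c^0$.

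The criterion also shows that the stability of a laminate cannot be inferred from that of its constituents. Two unstable materials can form a stable laminate. Two materials that differ only in their prefactor can form an unstable one, however low their activation energy.

The main technical difficulty is that all transverse frequencies up to $\pi/\varepsilon$ must be controlled, while the curvature damps only those beyond $\mu^{-1/2}$. We show that at high frequency the front essentially moves in the frozen temperature field of the wave. A protrusion then meets colder material and slows down. Bounded frequencies are described by a scalar Evans function, which we homogenize with Tartar's oscillating test functions. We use an exponential weight that also underlies [5] and the monotonicity proof in [1]. The nonlinear step follows the ideas of diffusive stability [13, 19]. For $\beta=0$, the limiting dispersion relation is that of the homogeneous model [8, 9], and we claim no novelty for this relation itself.

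Section 2 sets up the Cauchy problem (Theorem 1). Section 3 proves the stability criterion (Theorem 2). Section 4 deals with the homogenization (Theorem 3), and Section 5 with the effect of the striations (Theorem 4). Open questions are listed in Section 6. Some technical proofs and the main notations are gathered in the appendices.

## 2. Preliminaries: Notations and first results

We write $F\lesssim G$ if $F\le CG$ with $C$ independent of small $\varepsilon$.

### 2.1. The cell problem and the travelling waves

We recall a result of Chen and Namah [6], also stated in [1, Section 2]. Suppose $0<H_m\le R(\cdot,T)\le H_M$. Then (1.4) has a unique solution $(\mathfrak c,w^T)$ with $w^T\in W^{2,\infty}$ periodic and of mean zero. Moreover $H_m\le\mathfrak c\le H_M$ and $|w^T_z|\le H_M/H_m$. This defines $(\mathfrak c(T),w^T)$ for $0<T\le+\infty$. For $T\le0$ both are zero.

**Lemma 1.** *The map $T\mapsto(\mathfrak c(T),w_z^T)\in\mathbb R\times L^\infty$ is bounded and continuous on $[-\infty,+\infty]$. The function $\mathfrak c$ is Lipschitz on $\mathbb R$ and $C^{1,1}$ near $T_*$, and the two expressions in (1.5) agree.*

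*Proof.* Only $\lambda<\infty$ needs an argument. Integrating (1.4) gives $\lambda\int_0^1|(\arctan w^T_z)_z|\le2\mathfrak c(T)$. This bounds the slope for small $T$, since $\mathfrak c(T)\le C|T|$. For the other $T$ we use the bound $H_M/H_m$. Continuity follows from compactness and uniqueness.

The function $w^T-(\mathfrak c(T)+C|T-T'|)\,t$ is a subsolution of the parabolic equation associated with (1.4) at temperature $T'$. By comparison, $\mathfrak c$ is Lipschitz.

The linearization of (1.4) in $(\mathfrak c,w_z)$ is an isomorphism [1, Section 5], so the implicit function theorem gives the regularity. To get (1.5), differentiate (1.4) in $T$ and integrate against $(1+w_z^2)^{-1/2}e^{-c^0w/\lambda}$, as in (2.9) below. ∎

A travelling wave is a solution $\xi=-c^\varepsilon t+v^\varepsilon(y)$, $T=U^\varepsilon(x-\xi,y)$ which is $\varepsilon$-periodic in $y$, with $c^\varepsilon>0$ and $\bar v^\varepsilon=0$. *We fix any family of waves whose front temperature stays bounded away from zero as $\varepsilon\downarrow0$.*

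These are also waves for the nondegenerate rate $R(z,\max\{T,T_1\})$, with $T_1>0$ small. Hence [1, Sections 2, 4 and 6] gives

$$
\begin{gathered}
c^\varepsilon\to c^0,\qquad \varepsilon^{-1}v^\varepsilon(\varepsilon\,\cdot)\to w\ \text{ in }W^{1,\infty},\qquad 0\le U^\varepsilon\lesssim e^{c^\varepsilon b_mx/a_M},\\
U^\varepsilon\to U^0:=T_*e^{\ell x}\ \text{ uniformly},\qquad \ell:=c^0\bar b/\bar a.
\end{gathered}\tag{2.1}
$$

Such families exist. Indeed, [1, Section 3] provides waves for the truncated rate with $T_1=T_*/2$, and by (2.1) they solve the original problem for small $\varepsilon$. If $\lambda>4R_M/\pi$, every family of waves is of this type [1, Section 3].

### 2.2. Well-posedness

Let $\mathbb Y$ be $\mathbb R$ or a torus $\mathbb R/N\varepsilon\mathbb Z$ with $N\in\mathbb N$, and let $S=(-\infty,0)\times\mathbb Y$. We fix the front by setting $u(x,y,t)=T(x+\xi(y,t),y,t)$. We write $u_\Gamma$ for the trace at $x=0$, and $\nabla_\xi=(\partial_x,\partial_y-\xi_y\partial_x)$.

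Fix $0<\delta\le c^0b_m/(4a_M)$, and put $L^2_\delta=e^{\delta x}L^2(S)$ and $H^1_{\pm\delta}=e^{\pm\delta x}H^1(S)$. The problem becomes

$$\int_S b(u_t-\xi_tu_x)\psi+a\nabla_\xi u\cdot\nabla_\xi\psi=-\int_{\mathbb Y}g\,\xi_t\,\psi_\Gamma\qquad\forall\psi\in H^1_{-\delta},\tag{2.2}$$

$$\xi_t=\mu(\arctan\xi_y)_y-R(y/\varepsilon,u_\Gamma)\sqrt{1+\xi_y^2}.\tag{2.3}$$

The term $\int bu_t\psi$ is a duality product, a function $u$ being identified with the form $\psi\mapsto\int bu\psi$. Let

$$X_0=(H^1_{-\delta})'\times L^2(\mathbb Y),\qquad X_1=H^1_\delta\times H^2(\mathbb Y),\qquad X=(X_0,X_1)_{8/9,\,9}.$$

A *solution* belongs, locally in time, to $W^{1,9}(X_0)\cap L^9(X_1)\subset C(X)$. The exponent $9$ is chosen because of the standard inequalities

$$\sup_y\|\zeta(\cdot,y)\|_{L^2_x}\le C\|\zeta\|_{L^2}^{1/2}\|\zeta\|_{H^1}^{1/2},\qquad \|\zeta_\Gamma\|_{L^4}\le C\|\zeta\|_{L^2}^{1/4}\|\zeta\|_{H^1}^{3/4}.\tag{2.4}$$

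They show that the norm of $X$, which controls $\|\xi_y\|_\infty$, also controls

$$[u]:=\|u_\Gamma\|_{L^4}+\sup_y\|e^{-\delta x}u(\cdot,y)\|_{L^2_x}.$$

For $G=G(y)$, an integration by parts in $x$ gives

$$\Big|\int_SbG\,u_x\psi\Big|\le C\|G\|_{L^2}\,[u]\,\|\psi\|_{H^1_{-\delta}}.\tag{2.5}$$

**Theorem 1.** *Let $\varepsilon,\mu>0$ and let $\mathbb Y$ be a torus. For each datum in $X$, Problem (2.2)–(2.3) has a unique maximal solution on an interval $[0,t_+)$, and it depends continuously on the datum. If $t_+<\infty$, then $\xi_y$ is unbounded on $\mathbb Y\times[0,t_+)$.*

The proof is in Appendix A.1. It also gives local well-posedness for perturbations of a wave in $X$ when $\mathbb Y=\mathbb R$.

### 2.3. Perturbations of a wave

We drop the index $\varepsilon$ from $(c,v,U)$, and set $h=v_y$ and $D=\partial_y-h\partial_x$. The perturbation $W=(\theta,\varphi)=(u-U,\ \xi+ct-v)$ satisfies

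$$
\begin{aligned}
\int_Sb(\theta_t+c\theta_x)\psi+a\nabla_v\theta\cdot\nabla_v\psi
={}&\int_Sb\varphi_tU_x\psi+a\varphi_y(U_xD\psi+\psi_xDU)\\
&-\int_{\mathbb Y}g\varphi_t\psi_\Gamma+f_1(\psi),
\end{aligned}\tag{2.6}
$$

$$\varphi_t-L\varphi+\rho\,\theta_\Gamma=f_2.\tag{2.7}$$

Here

$$L\varphi=\mu\Big(\frac{\varphi_y}{1+h^2}\Big)_y-\frac{R(y/\varepsilon,U_\Gamma)\,h}{\sqrt{1+h^2}}\,\varphi_y,\qquad \rho=R_T(y/\varepsilon,U_\Gamma)\sqrt{1+h^2},$$

and $f_2$ is the quadratic Taylor remainder of (2.3). Since $\mu|h_y|\lesssim1$, we have

$$
\begin{gathered}
f_1(\psi)=\int_Sb\varphi_t\theta_x\psi+a\varphi_y(\theta_xD\psi+\psi_xD\theta)-a\varphi_y^2(U+\theta)_x\psi_x,\\
|f_2|\lesssim|\varphi_y|\,(|L\varphi|+|\varphi_y|)+\theta_\Gamma^2\qquad\text{if }|\varphi_y|\le1.
\end{gathered}\tag{2.8}
$$

Substituting (2.7) into (2.6), we write the system as $W_t=\mathcal LW+\mathcal N(W)$. The linear part $\mathcal L$ has domain $X_1$ and generates an analytic semigroup on $X_0$, see Appendix A.1.

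Let $m$ be the multiple of $(1+h^2)^{-1/2}e^{-cv/\mu}$ with mean one, and let $m_1=m/(1+h^2)$. The equation of the wave reads $R\sqrt{1+h^2}=c+\mu h_y/(1+h^2)$. It gives $\mu\,m_y/m=-Rh\sqrt{1+h^2}$, that is,

$$L\varphi=\frac\mu m\,(m_1\varphi_y)_y.\tag{2.9}$$

By (2.1) and (A4), $m$ and $m_1$ are uniformly bounded above and away from zero. Moreover

$$\overline{m\rho}\to Zc^0/T_*.\tag{2.10}$$

## 3. Stability of the travelling waves

### 3.1. Main result

**Definition.** Let $\mathcal T\subset X$ be the set of translations: $\mathcal T=\{(0,\text{constant})\}$ on a torus, and $\mathcal T=\{0\}$ on $\mathbb R$.

The wave is *stable on $\mathbb Y$* if, for each small $W(0)\in X$, the solution is global, satisfies $\sup_t\|W(t)\|_X\le C\|W(0)\|_X$, and converges in $X$ to an element of $\mathcal T$. On a torus we require an exponential rate.

It is *unstable on $\mathbb Y$* if there is $\eta>0$ such that some solutions with arbitrarily small data reach distance $\eta$ from $\mathcal T$ in $X$.

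The threshold is determined by the function

$$\Delta(s,q)=s+\beta q+Z\Big(1-\frac{1+s}r\Big),\qquad r=\frac12+\sqrt{\frac14+s+q}.\tag{3.1}$$

**Lemma 2.** *There is a nondecreasing function $Z_*(\beta)\le3$ with the following properties.*

1. *If $Z<Z_*(\beta)$, the only zero of $\Delta$ with $\operatorname{Re}s\ge0$ and $q\ge0$ is $(0,0)$. If $Z>Z_*(\beta)$, there is a zero with $\operatorname{Re}s>0$ and $q\ge0$.*
2. *If only $q=0$ is allowed, the same holds with $3$ in place of $Z_*(\beta)$.*
3. *$Z_*(0)=\frac32+\sqrt2$, and $Z_*(\beta)=3$ if and only if $\beta\ge2$.*

The proof is algebraic and is given in Appendix A.2. Here is our main result.

**Theorem 2.** *Assume (A1)–(A4) and $Z>0$. There is $\varepsilon_0>0$ such that, for all $\varepsilon<\varepsilon_0$:*

1. *If $Z<Z_*(\beta)$, the wave is stable on $\mathbb R$ and on every torus $\mathbb R/N\varepsilon\mathbb Z$.*
2. *If $Z>Z_*(\beta)$, it is unstable on $\mathbb R$ and on every torus of length $N\varepsilon\ge L_0$, where $L_0$ does not depend on $\varepsilon$.*
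3. *On $\mathbb R/\varepsilon\mathbb Z$, it is stable if $Z<3$ and unstable if $Z>3$.*

**Remark 1.** The number $\varepsilon_0$ does not depend on $\mathbb Y$. The size of the admissible perturbations may depend on $\varepsilon$ and $\mathbb Y$. Theorem 3 removes the dependence on $\varepsilon$ for $\varepsilon$-periodic data.

### 3.2. Uniform estimates for the linearized problem

A function is called *$k$-periodic* if $f(y+\varepsilon)=e^{ik\varepsilon}f(y)$. The Bloch transform decomposes $\mathcal L$ into operators $\mathcal L(k)$ acting on such functions. Here $|k|\le\pi/\varepsilon$, and $k\in\frac{2\pi}{N\varepsilon}\mathbb Z$ on a torus. After conjugation by $e^{iky}$, these operators act between fixed spaces and are polynomial in $k$.

In this subsection and the next, all norms are taken over one period. We use the averages

$$\langle f\rangle=\frac1\varepsilon\int_0^\varepsilon f\,dy,\qquad\|f\|=\langle|f|^2\rangle^{1/2},\qquad\iint f=\Big\langle\int_{-\infty}^0f\,dx\Big\rangle.$$

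The eigenvalue problem $\mathcal L(k)W=\sigma W$ reads

$$B_\sigma(\theta,\psi)=-\sigma\langle g\varphi\psi_\Gamma\rangle+\iint\sigma b\varphi U_x\psi+a\varphi_y(U_xD\psi+\psi_xDU),\tag{3.2}$$

$$\sigma\varphi-L\varphi+\rho\,\theta_\Gamma=0.\tag{3.3}$$

The test functions $\psi$ are $(-k)$-periodic, and

$$B_\sigma(\theta,\psi)=\iint b(\sigma\theta+c\theta_x)\psi+a\nabla_v\theta\cdot\nabla_v\psi.$$

We allow complex $k$ and work in the region

$$\operatorname{Re}\sigma>-\eta,\qquad|\operatorname{Im}k|<\eta,\qquad|\operatorname{Re}k|\le\pi/\varepsilon,$$

where $\eta>0$ is small and independent of $\varepsilon$. Set

$$\kappa=1+|k|+|\sigma|^{1/2},\qquad\|f\|_\pm^2=\iint e^{\mp2\delta x}\big(|\nabla f|^2+\kappa^2|f|^2\big).$$

Integrating the derivative of $e^{\mp2\delta x}|f|^2$, in $x$ and in $y$ respectively, gives

$$\|f_\Gamma\|+\sup_y\|e^{\mp\delta x}f(\cdot,y)\|_{L^2_x}\lesssim\kappa^{-1/2}\|f\|_\pm.\tag{3.4}$$

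The constants in this subsection do not depend on $(\sigma,k)$.

**Lemma 3 (Coercivity).** *If $F$ is a linear form with $|F(\psi)|\le\|\psi\|_-$, the problem $B_\sigma(\theta,\cdot)=F$ has a unique $k$-periodic solution, and $\|\theta\|_+\lesssim1$.*

*Proof.* Write $\theta=e^\omega\zeta$ with $\omega=\delta(x+v)-y\operatorname{Im}k$. Take $\psi=e^{-\omega}\zeta^*$, the star denoting complex conjugation. Then

$$\operatorname{Re}B_\sigma=\iint\Big[a|\nabla_v\zeta|^2+\big(b\operatorname{Re}\sigma+cb\delta-a\delta^2-a(\operatorname{Im}k)^2\big)|\zeta|^2\Big]+\frac c2\langle b|\zeta_\Gamma|^2\rangle,$$

$$\operatorname{Im}B_\sigma=\operatorname{Im}\sigma\iint b|\zeta|^2+O\Big(\iint|\zeta||\nabla\zeta|\Big).$$

By the choice of $\delta$, we have $cb\delta-a\delta^2\gtrsim1$. Since $\zeta$ is $(\operatorname{Re}k)$-periodic, its Fourier series gives $(\operatorname{Re}k)^2\iint|\zeta|^2\le\iint|\zeta_y|^2$. Hence $|B_\sigma(\theta,\psi)|\gtrsim\|\theta\|_+^2$ for small $\eta$, and the Lax–Milgram theorem applies. ∎

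In particular $U\in H^1_\delta$ on one period, because the temperature of the wave is unique in $H^1$ for given $(c,v)$ [1, Section 2]. We compare it with the planar profile

$$P=T_*e^{\ell_\varepsilon(x+v)},\qquad\ell_\varepsilon=c\,\bar b/\bar a,$$

which satisfies $DP=0$.

**Lemma 4.** *The remainder $Q=U-P$ satisfies $\iint e^{-2\delta x}(|\nabla Q|^2+Q^2)\lesssim\varepsilon$.*

*Proof.* Take $\sigma=k=0$. Since $B_0(U,\psi)=c\langle g\psi_\Gamma\rangle$, an integration by parts in $x$ gives

$$B_0(Q,\psi)=\langle(cg-a\ell_\varepsilon P_\Gamma)\psi_\Gamma\rangle-\iint\ell_\varepsilon P\,(cb-a\ell_\varepsilon)\psi.$$

As $|v|\lesssim\varepsilon$, replacing $P$ by $T_*e^{\ell_\varepsilon x}$ costs $O(\varepsilon)\|\psi\|_-$. The functions $cg-a\ell_\varepsilon T_*$ and $cb-a\ell_\varepsilon$ have mean zero, so we may then replace $\psi$ by $\psi-\langle\psi\rangle$. By Poincaré's inequality, the weighted $L^2$ norm of this difference is $O(\varepsilon)\|\psi\|_-$. Its trace is therefore $O(\varepsilon^{1/2})\|\psi\|_-$. We conclude by Lemma 3. ∎

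Given a Lipschitz $k$-periodic function $\varphi$, let $\theta=\Theta\varphi$ be the solution of (3.2). The term $\varphi P_x$ is the change of temperature caused by moving the front in the frozen profile. We now estimate the rest.

**Lemma 5 (Response of the temperature).** *The function $\vartheta=\Theta\varphi-\varphi P_x$ satisfies*

$$\kappa^{1/2}\|\vartheta_\Gamma\|+\|\vartheta\|_+\lesssim\kappa^{-1/2}(1+|\sigma|)\|\varphi\|+\varepsilon^{1/2}\|\varphi_y\|_\infty.\tag{3.5}$$

*Proof.* Subtracting $B_\sigma(\varphi P_x,\psi)$ from (3.2), we get

$$
\begin{aligned}
B_\sigma(\vartheta,\psi)={}&-\sigma\langle g\varphi\psi_\Gamma\rangle-\iint\varphi P_{xx}(cb\psi+a\psi_x)\\
&+\sigma\iint b\varphi Q_x\psi+\iint a\varphi_y(Q_xD\psi+\psi_xDQ).
\end{aligned}\tag{3.6}
$$

In the second term, integrate $a\psi_x$ by parts in $x$. By (3.4) and Lemma 4, the four terms are bounded by $C\|\psi\|_-$ times, respectively,

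$$\kappa^{-1/2}|\sigma|\|\varphi\|,\qquad\kappa^{-1/2}\|\varphi\|,\qquad(\varepsilon/\kappa)^{1/2}|\sigma|\|\varphi\|,\qquad\varepsilon^{1/2}\|\varphi_y\|_\infty.$$

We conclude by Lemma 3 and (3.4). ∎

**Lemma 6 (Response of the front).** *Each $k$-periodic $\varphi\in H^2_{\rm loc}$ satisfies*

$$\|\varphi_y\|_\infty\lesssim|k|\|\varphi\|+\frac\varepsilon\mu\|L\varphi\|.\tag{3.7}$$

*If $k$ is real and $\operatorname{Re}\sigma\ge0$, then also*

$$(|\sigma|+\mu k^2)\|\varphi\|+\|L\varphi\|\lesssim\|\sigma\varphi-L\varphi\|.\tag{3.8}$$

*Proof.* Choose $y_0\in[0,\varepsilon]$ with $|\varphi(y_0)|\le\|\varphi\|$. The mean of $\varphi_y$ on $[y_0,y_0+\varepsilon]$ is $(e^{ik\varepsilon}-1)\varphi(y_0)/\varepsilon=O(|k|\|\varphi\|)$. Up to a factor of order one, this is a weighted mean of $m_1\varphi_y$. By (2.9), the oscillation of $m_1\varphi_y$ on that interval is $O(\varepsilon\mu^{-1}\|L\varphi\|)$. This proves (3.7).

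For real $k$, the operator $-L$ is self-adjoint in $L^2(m\,dy)$ and bounded below by $\mu k^2/C$. The spectral theorem gives (3.8). ∎

**Lemma 7 (High frequencies).** *There is $\kappa_0$ such that, for small $\varepsilon$ and real $k$, each eigenvalue of $\mathcal L(k)$ with $\operatorname{Re}\sigma\ge0$ satisfies $\kappa\le\kappa_0$.*

*Proof.* An eigenfunction has $\varphi\ne0$ by Lemma 3, so we take $\|\varphi\|=1$. By (3.3) and Lemma 6,

$$|\sigma|+\mu k^2\lesssim1+\|\vartheta_\Gamma\|,\qquad\|\varphi_y\|_\infty\lesssim1+|k|+\|\vartheta_\Gamma\|.$$

Inserting these bounds in (3.5) yields

$$\|\vartheta_\Gamma\|\lesssim(\kappa^{-1}+\varepsilon^{1/2})(1+\|\vartheta_\Gamma\|)+(\varepsilon|k|)^{1/2}.$$

Let $\kappa$ be large. Since $\varepsilon|k|\le\pi$, we first get $\|\vartheta_\Gamma\|\lesssim1$. Then $\mu k^2\lesssim1$, so $\varepsilon|k|\lesssim\varepsilon^{1/2}$ by (A4). It follows that

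$$\|\vartheta_\Gamma\|\lesssim\kappa^{-1}+\varepsilon^{1/4},\qquad|\varphi|=1+O(\varepsilon^{1/2}).$$

Multiply (3.3) by $m\varphi^*$, average, and take the real part. By (2.9) and (2.10),

$$0\ge\ell_\varepsilon\langle m\rho P_\Gamma|\varphi|^2\rangle-C\|\vartheta_\Gamma\|\ge Zc^0\ell-C\kappa^{-1}-o(1).$$

Since $Z>0$, this bounds $\kappa$. ∎

### 3.3. Homogenization of the spectrum

Solving for the temperature reduces the resolvent equation of $\mathcal L(k)$ to an equation for

$$\mathcal M\varphi:=\sigma\varphi-L\varphi+\rho\,(\Theta\varphi)_\Gamma.$$

The operator $\mathcal M:H^2\to L^2$ is a compact perturbation of $-L$, hence Fredholm of index zero. So the spectrum of $\mathcal L(k)$ in our region consists of eigenvalues.

In this subsection $(\sigma,k)$ stays in an arbitrary bounded part of the region. The constants and the smallness of $\varepsilon$ may depend on that part.

**Lemma 8.** *For each $f\in L^2$ and $\alpha\in\mathbb C$, the problem*

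$$\mathcal M\varphi=f+d\,e^{iky},\qquad\langle me^{-iky}\varphi\rangle=\alpha\tag{3.9}$$

*has a unique solution $(\varphi,d)$, with $\varphi$ $k$-periodic and $d\in\mathbb C$. It satisfies*

$$\|\varphi\|_\infty+\|\varphi_y\|_\infty+\|L\varphi\|+|d|\lesssim|\alpha|+\|f\|.$$

*Proof.* The problem has index zero, so it suffices to prove the estimate. Let $n=\|\varphi_y\|_\infty$. The constraint gives $\|\varphi\|_\infty\lesssim|\alpha|+\varepsilon n$. Then Lemma 5 gives $\|(\Theta\varphi)_\Gamma\|\lesssim|\alpha|+\varepsilon^{1/2}n$. Averaging (3.9) against $me^{-iky}$, we find

$$d=\sigma\alpha-ik\mu\langle m_1e^{-iky}\varphi_y\rangle+\big\langle me^{-iky}\big(\rho(\Theta\varphi)_\Gamma-f\big)\big\rangle.\tag{3.10}$$

Hence $|d|+\|L\varphi\|\lesssim|\alpha|+\|f\|+(\varepsilon^{1/2}+\mu)n$. Now (3.7) gives $n\lesssim|\alpha|+\|f\|+\varepsilon^{1/2}n$, and the last term can be absorbed. ∎

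Let $(\varphi^{\sigma,k},\mathcal E^\varepsilon(\sigma,k))$ be the solution for $f=0$ and $\alpha=1$. We call $\mathcal E^\varepsilon$ the *Evans function*. It is holomorphic and uniformly bounded, and its zeros are exactly the eigenvalues. Each eigenspace has dimension one.

If $(\varphi_1,d_1)$ solves (3.9) with $\alpha=0$, then

$$\mathcal M^{-1}f=\varphi_1-\frac{d_1}{\mathcal E^\varepsilon}\,\varphi^{\sigma,k}.\tag{3.11}$$

So a simple zero is a simple pole of the resolvent, and hence an algebraically simple eigenvalue. Translation invariance gives $\varphi^{0,0}=1$ and $\mathcal E^\varepsilon(0,0)=0$.

**Lemma 9.** *Locally uniformly as $\varepsilon\downarrow0$,*

$$\mathcal E^\varepsilon(\sigma,k)\to\mathcal E^0(\sigma,k):=c^0\ell\,\Delta(s,q),\qquad s=\frac\sigma{c^0\ell},\quad q=\frac{a_hk^2}{\bar a\ell^2}.$$

*Proof.* By Vitali's theorem we may fix $(\sigma,k)$. On one period, $\varphi=\varphi^{\sigma,k}$ equals $1+O(\varepsilon)$, and $\varphi_y$ is bounded.

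The second term of (3.10) tends to $\mu_0k^2$. This is clear if $\mu_0=0$. Otherwise $m_1\to1$ uniformly, and $\langle e^{-iky}\varphi_y\rangle=ik\langle e^{-iky}\varphi\rangle\to ik$.

It remains to find the limit of $\vartheta_\Gamma$. By (3.5), a subsequence of $\langle\vartheta\rangle$ converges weakly in $e^{\delta x}H^1(-\infty,0)$ to some $\vartheta^0$. As in Lemma 4, $\vartheta-\langle\vartheta\rangle$ and its trace tend to zero in the averaged $L^2$ norms. Given $\psi^0\in C_c^\infty(\mathbb R)$, we use in (3.6) the $(-k)$-periodic function

$$\psi=\psi^0(x+v)\exp\Big(-ika_h\int_0^y\frac{dy'}a\Big).$$

It satisfies $aD\psi=-ika_h\psi$. Since $\iint D(\vartheta\psi)=-\langle h\vartheta_\Gamma\psi_\Gamma\rangle$ and $\langle h\rangle=0$, we get

$$\iint aD\vartheta\,D\psi=ika_h\langle h\vartheta_\Gamma\psi_\Gamma\rangle+k^2a_h^2\iint\frac{\vartheta\psi}a\ \longrightarrow\ a_hk^2\int_{-\infty}^0\vartheta^0\psi^0.$$

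In the terms containing $\vartheta_x$, we integrate by parts in $x$ before passing to the limit. The terms containing $Q$ vanish by Lemma 4. Using $\bar aU^0_{xx}=c^0\bar bU^0_x$, we obtain the weak form of

$$\bar b(\sigma\vartheta^0+c^0\vartheta^0_x)-\bar a\vartheta^0_{xx}+a_hk^2\vartheta^0=0,\qquad\bar a\vartheta^0_x(0)=-\bar g(\sigma+c^0\ell).$$

The characteristic exponents are $\ell r$ and $\ell(1-r)$, with $r$ as in (3.1). For small $\eta$ the second one has real part less than $\delta$, so it is excluded. Thus $\vartheta^0(0)=-\ell T_*(1+s)/r$, and

$$(\Theta\varphi)_\Gamma\to\ell T_*\Big(1-\frac{1+s}r\Big).$$

The result follows from (3.10) and (2.10). ∎

**Lemma 10 (Spectrum).** *Let $\varepsilon$ be small and $k$ real.*

1. *If $Z<Z_*(\beta)$, the only spectrum of the operators $\mathcal L(k)$ in $\{\operatorname{Re}\sigma\ge0\}$ is the simple eigenvalue $0$ of $\mathcal L(0)$. For some $k_1,d_0>0$, it continues for $|k|\le k_1$ as a simple eigenvalue with $\operatorname{Re}\sigma(k)\le-d_0k^2$. The assertion on $\mathcal L(0)$ holds whenever $Z<3$.*
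2. *If $Z>Z_*(\beta)$, there is an open interval $I$, independent of $\varepsilon$, such that $\mathcal L(k)$ has an eigenvalue with positive real part for all $k\in I$. If $Z>3$, we can take $I\ni0$.*

*Proof.* Near the origin, $\Delta=s+(\beta+Z)q+O(|s|^2+|q|^2)$. By Rouché's theorem, for $k$ in a fixed complex disc, $\mathcal E^\varepsilon(\cdot,k)$ has exactly one zero $\sigma^\varepsilon(k)$ in a fixed disc around $0$. This zero is holomorphic in $k$. It converges uniformly to a function $-2d_0k^2+O(k^4)$ with $d_0>0$.

The equations have real coefficients, so $\operatorname{Re}\sigma^\varepsilon$ is even on the real axis. It vanishes at $0$. By Cauchy's estimates, its second derivative is at most $-2d_0$ on a fixed interval $[-k_1,k_1]$. This gives the bound on $\operatorname{Re}\sigma(k)$.

Outside this neighbourhood of the origin, $\mathcal E^0$ does not vanish on the compact set $\{\operatorname{Re}\sigma\ge0,\ \kappa\le\kappa_0\}$, by Lemma 2. So neither does $\mathcal E^\varepsilon$. With Lemma 7, this proves (1). Item (2) follows from Lemmas 2 and 9 and Rouché's theorem. ∎

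### 3.4. Proof of Theorem 2

Now $\varepsilon$ is small and fixed, and the constants may depend on it. Consider the seminorms

$$|W|_1=\|\theta\|_{H^1_\delta}+\|\varphi_y\|_{H^1},\qquad|W|_\flat=[\theta]+\|\varphi_y\|_\infty\le C\min\{|W|_1,\|W\|_X\}.$$

For $W,W'$ small in $X$, Taylor's formula, (2.5) and (2.8) give

$$\|\mathcal N(W)-\mathcal N(W')\|_{X_0}\le C(|W|_\flat+|W'|_\flat)|W-W'|_1+C(|W|_1+|W'|_1)|W-W'|_\flat.\tag{3.12}$$

On $\mathbb R$, the terms containing $\nabla U$ are estimated period by period, as in Appendix A.1.

**1. The linear estimate.** Suppose that Lemma 10(1) applies. Let $\Pi(k)$ be the spectral projection for $\sigma(k)$. On $\mathbb R$, let $\Pi$ be the direct integral of the $\Pi(k)$ over $|k|\le k_1$. On a torus, let $\Pi=\Pi(0)$. We claim that the solutions of $W_t=\mathcal LW+F$ satisfy

$$\sup_t\|W\|_X+\big\||W|_1\big\|_{L^2\cap L^9(0,\infty)}\le C\|W(0)\|_X+C\|F\|_{L^1\cap L^9(0,\infty;X_0)}.\tag{3.13}$$

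On the range of $1-\Pi$, the resolvent is bounded for $\operatorname{Re}\sigma\ge0$. This follows from sectoriality for large $\sigma$, and from compactness in $(\sigma,k)$ otherwise. The semigroup is therefore exponentially stable there. Maximal regularity [7] with exponents $2$ and $9$ gives (3.13) for $(1-\Pi)W$. It also shows that $(1-\Pi)W(t)\to0$ in $X$.

The operators $e^{t\mathcal L}\Pi:X_0\to X_1$ are uniformly bounded. The range of $\Pi(0)$ is spanned by $(0,1)$, so $|\Pi(k)F|_1\le C|k|\|F\|_{X_0}$. Since $\int_0^\infty k^2e^{-2d_0k^2t}\,dt\le C$, Parseval's identity gives

$$\int_0^\infty|e^{t\mathcal L}\Pi F|_1^2\,dt\le C\|F\|_{X_0}^2.$$

Duhamel's formula and Minkowski's inequality now give (3.13) for $\Pi W$.

**2. Stability.** By (3.12), $\mathcal N$ maps a small ball for the left-hand side of (3.13) into $L^1\cap L^9(X_0)$. Its Lipschitz constant is proportional to the radius. The contraction principle yields a global solution for small data, with the required bound.

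On $\mathbb R$, $e^{t\mathcal L}\Pi\to0$ strongly. By dominated convergence in Duhamel's formula, $\Pi W(t)\to0$. Hence $W(t)\to0$ in $X$.

On a torus, $\mathcal N(W)=\mathcal N((1-\Pi)W)$. So $(1-\Pi)W$ solves a closed equation with exponentially stable linear part. The same contraction, with a small exponential weight in time, shows that it decays exponentially. Then so does $(\Pi W)_t=\Pi\mathcal N(W)$.

**3. Instability.** We use Henry's theorem [11, Theorem 5.1.5]: if a continuous map of a Banach space has the form $W\mapsto MW+O(\|W\|^2)$ near $0$, and $M$ has spectral radius greater than one, then $0$ is unstable under iteration.

By (3.12) and maximal regularity, the time-one map has this form in $X$, with $M=e^{\mathcal L}$. It commutes with translations, so it passes to $X/\mathcal T$. If an admissible $k$ lies in $I$, the spectral radius exceeds one. On a torus there is an eigenvector. On $\mathbb R$, wave packets concentrating at $k$ are approximate eigenvectors. Finally, $I$ contains an admissible $k$ as soon as $N\varepsilon>2\pi/|I|$, and for every $N$ if $Z>3$. ∎

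## 4. Homogenization of the Cauchy problem

### 4.1. Main convergence result

In this section $\mathbb Y=\mathbb R/\varepsilon\mathbb Z$ and integrals in $y$ are averaged. Inequalities (2.4) and (2.5) hold uniformly, as one sees by working on a torus of length between $1$ and $2$. We consider data such that, for an arbitrary constant $K_0$,

$$
\begin{gathered}
|u_0^\varepsilon|+|\nabla u_0^\varepsilon|\le K_0e^{2\delta x},\qquad\mu|\partial_y^2\xi_0^\varepsilon|\le K_0,\qquad\bar\xi_0^\varepsilon=0,\\
u_0^\varepsilon\to u_0(x)\ \text{ uniformly},\qquad u_0(0)>0.
\end{gathered}\tag{4.1}
$$

The homogenized problem is

$$\bar b(u_t+Vu_x)=\bar a\,u_{xx}\ \ (x<0),\qquad\bar a\,u_x(0,t)=\bar g\,V,\qquad V=\mathfrak c(u(0,t)).\tag{4.2}$$

**Theorem 3.** *Assume (A1)–(A4) and (4.1).*

1. *For small $\varepsilon$, the solution $(u^\varepsilon,\xi^\varepsilon)$ is global, and $\xi^\varepsilon_y$ is bounded independently of $t$ and $\varepsilon$. Uniformly in space and locally uniformly in time,*
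$$u^\varepsilon\to u^0,\qquad\xi^\varepsilon\to-\int_0^tV.$$
*Here $u^0$ is the unique solution of (4.2) with datum $u_0$ in $L^\infty_{\rm loc}(L^2)\cap L^2_{\rm loc}(H^1)$.*
2. *Suppose moreover that $0<Z<3$ and that $u^0(\cdot,t)\to U^0$ uniformly as $t\to\infty$. Then $u^\varepsilon\to u^0$ uniformly for all $t\ge0$. For each small $\varepsilon$, the solution converges exponentially to a translate of the travelling wave. In particular,*
$$\lim_{\varepsilon\downarrow0}\ \lim_{t\to\infty}\frac{-\xi^\varepsilon(y,t)}t=c^0.$$

**Remark 2.** If $0<Z<3$, the hypothesis $u^0(\cdot,t)\to U^0$ holds for all $u_0$ near $U^0$ in $H^1_\delta$. Indeed, apply Theorem 2(3) to $y$-independent solutions in the homogeneous medium $(\bar a,\bar b,\bar g)$, with a rate equal to $\mathfrak c$ near $T_*$.

### 4.2. Proof of the global existence and of the convergence

We often omit the index $\varepsilon$. The proof is a continuation argument for the three bounds

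$$|\xi_y|\le K,\qquad|u(x,y,t)-u(x,y',t)|\le1,\qquad|u(0,y,t)-u(x,y,t)|\le1+M|x|.\tag{4.3}$$

Here $M>\max\{K_0,\bar gR_M/\bar a\}$, and $K$ is chosen below.

The coefficients of (2.2) do not depend on $x$. So $u(x,y,t)-u(x-d,y,t)$ solves the same equation in $S$, and the maximum principle upgrades the third bound to

$$|u(x,y,t)-u(x',y,t)|\le1+M|x-x'|.\tag{4.4}$$

The drift causes no difficulty there, since $\int b\,\xi_t(\zeta^2)_x=0$ when $\zeta_\Gamma=0$.

In the next four lemmas, (4.3) is assumed on an interval $[0,t_\varepsilon]$. The constants do not depend on $t_\varepsilon$.

**Lemma 11 (Regularity).** *For some $\gamma>0$,*

$$|\xi_y(y,t)-\xi_y(y',t')|\lesssim\big((|y-y'|+|t-t'|)/\mu\big)^\gamma.$$

*Moreover, the following are uniformly bounded on unit boxes in space and time: the $L^9$ norm of $\xi_t$, the $L^2$ norm of $\nabla u$, and the $C^\gamma$ seminorm of $u$.*

This is an application of the De Giorgi–Nash–Moser theory, see Appendix A.3. We next show that the front relaxes to the solution of the cell problem. Averaging (2.3) gives

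$$-\bar\xi'(t)=\Big\langle R(y/\varepsilon,u_\Gamma)\sqrt{1+\xi_y^2}\Big\rangle\ge0.\tag{4.5}$$

**Lemma 12 (Relaxation).** *There is $K_1$, independent of $K$ and $M$, such that $|\xi_y|\le K_1+o(1)$ on $[0,t_\varepsilon]$. Moreover, set $T_\varepsilon(t)=u(0,0,t)$ and fix $t_0>0$. Then, uniformly in $z$ and $t\in[t_0,t_\varepsilon]$,*

$$\xi_y(\varepsilon z,t)-w_z^{T_\varepsilon(t)}(z)\to0,\qquad\bar\xi'(t)+\mathfrak c(T_\varepsilon(t))\to0.$$

*Proof.* The second limit follows from the first, (4.5) and Lemma 11. If $\lambda=+\infty$, Lemma 11 gives $|\xi_y|\lesssim(\varepsilon/\mu)^\gamma\to0$, since $\xi_y$ vanishes somewhere in each period.

Let $\lambda<\infty$, and take any times $s_\varepsilon\le t_\varepsilon$. Along a subsequence, $s_\varepsilon/\varepsilon\to\tau_0\in[0,\infty]$ and $T_\varepsilon(s_\varepsilon)\to T\in[-\infty,\infty]$. By Lemma 11, the functions

$$\varepsilon^{-1}\big(\xi(\varepsilon z,s_\varepsilon+\varepsilon\tau)-\bar\xi(s_\varepsilon)\big)$$

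converge locally uniformly, together with their $z$-derivatives. The limit is a periodic solution of

$$\Xi_\tau=\lambda(\arctan\Xi_z)_z-R(z,T)\sqrt{1+\Xi_z^2},\qquad-\tau_0<\tau\le0.$$

The difference of two solutions with bounded slopes solves a linear, uniformly parabolic equation with bounded coefficients and no zero-order term.

*The case $\tau_0=\infty$.* By Harnack's inequality, the oscillation in $z$ of $\Xi-w^T$ contracts by a fixed factor in each unit of time. It is bounded on $(-\infty,0]$, so it vanishes. Thus $\Xi_z=w_z^T$, and we conclude by Lemma 1.

*The case $\tau_0<\infty$.* Here $s_\varepsilon\to0$, so only the bound on the slope is needed. We have $T=u_0(0)>0$, so that $R(\cdot,T)\ge H_m>0$. The initial datum satisfies $\lambda|\Xi_z|\le K_0$ and $\lambda|\Xi_{zz}|\le K_0$. By comparison,

$$|\Xi_\tau|\le C_1:=K_0+R_M\sqrt{1+K_0^2/\lambda^2}.$$

For almost every $\tau$, the function $\Xi_z$ is therefore strictly increasing on each component of $\{H_m\sqrt{1+\Xi_z^2}>C_1\}$. But it would take the same value at both ends of such a component. So this set is empty, and $|\Xi_z|\le C_1/H_m$. ∎

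**Lemma 13 (Limit equation).** *Let $[s_\varepsilon,s_\varepsilon+\tau]\subset[0,t_\varepsilon]$ with $\tau>0$ fixed. Along a subsequence,*

$$u(x,y,s_\varepsilon+t)-T_\varepsilon(s_\varepsilon)\to\tilde u(x,t),\qquad\mathfrak c(T_\varepsilon(s_\varepsilon+t))\to V(t)\in[0,R_M],$$

*locally uniformly. The limit satisfies the first two equations of (4.2), and $\tilde u_x$ is continuous for $x\le0$, $0<t\le\tau$.*

*Proof.* Compactness follows from Lemmas 1 and 11, and $V$ is Hölder continuous. Periodicity makes the limit independent of $y$.

Let $\zeta=u-T_\varepsilon(s_\varepsilon)$. We test (2.2) with $\psi^0(x+\xi-\bar\xi,t)$, where $\psi^0$ is smooth and compactly supported. This function is annihilated by $\partial_y-\xi_y\partial_x$. Integrating by parts in $t$ and $x$, we get

$$\int\Big\{\iint\zeta\,(b\psi^0_t-b\bar\xi'\psi^0_x+a\psi^0_{xx})-\big\langle\big(a\zeta\psi^0_x+(g-b\zeta)\xi_t\psi^0\big)_\Gamma\big\rangle\Big\}\,dt=0.$$

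By Lemma 12, $\bar\xi'\to-V$. For $f=b,g$, the function $\langle f(\xi_t-\bar\xi')\rangle$ is bounded in $L^2$ and is the derivative of a function of size $O(\varepsilon)$. So it tends weakly to zero. In the limit we obtain the weak form of the two equations. The regularity of $\tilde u_x$ is the Schauder estimate for the conormal problem with Hölder data [16]. ∎

**Lemma 14 (Tails).** *Suppose that $|u_\Gamma|\le C_0$ on $[0,t]$, and that $-\bar\xi'\ge c^0/2$ on $[t_0,t]$, the latter condition being void if $t\le t_0$. Then $|u(x,y,t)|\le C(C_0,t_0)\,e^{2\delta x}$.*

*Proof.* In the original variables, the function

$$\Psi(x,\tau)=C\exp\Big(2\delta\big[x-\bar\xi(t)+\tfrac{c^0}2(\tau-t)\big]\Big)$$

is a supersolution of the heat equation, because $\delta\le c^0b_m/(4a_M)$. By (4.5), $\bar\xi(\tau)-\bar\xi(t)\ge\frac{c^0}2(t-\tau-t_0)$ for $\tau\le t$. So for large $C$ we have $\Psi\ge|T|$ on the front and at $\tau=0$. The maximum principle concludes. ∎

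*Proof of Theorem 3(1).* Take $K=K_1+1$. For small $\varepsilon$, the bounds (4.3) are strict at $t=0$. Suppose that, along a sequence $\varepsilon\downarrow0$, they do not hold for all positive times. By Theorem 1, one of them becomes an equality at a first time $t_\varepsilon<t_+$. Lemma 12 excludes the first bound, and Lemma 11 with periodicity excludes the second.

So equality holds in the third bound at some point $(x_\varepsilon,y_\varepsilon)$. By Lemma 11, $|x_\varepsilon|\ge x_1$ for some fixed $x_1>0$. Subtracting (4.4), we find

$$|u(0,y_\varepsilon,t_\varepsilon)-u(x,y_\varepsilon,t_\varepsilon)|\ge M|x|\qquad\text{for }-x_1\le x\le0.$$

If $t_\varepsilon\to0$ along a subsequence, this contradicts $|u_0'|\le K_0<M$. Otherwise we apply Lemma 13 on an interval ending at $t_\varepsilon$. It gives $M\le|\tilde u_x(0,\tau)|\le\bar gR_M/\bar a$, again a contradiction. Thus the solution is global and (4.3) holds for all times.

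Lemmas 11–14 now give the stated convergence along subsequences. The limit lies in the energy class, by the estimate of Appendix A.3 taken without weight. The difference $\zeta$ of two such solutions satisfies

$$\frac{\bar b}2\frac d{dt}\|\zeta\|_{L^2}^2+\bar a\|\zeta_x\|_{L^2}^2\le C|\zeta(0)|^2+C|\zeta(0)|\,\|u^0_x\|_{L^2}\|\zeta\|_{L^2}.$$

Since $|\zeta(0)|^2\le2\|\zeta\|_{L^2}\|\zeta_x\|_{L^2}$, Gronwall's lemma gives $\zeta=0$. So the whole family converges. ∎

### 4.3. Proof of the long-time behaviour

For a perturbation $W=(\theta,\varphi)$, set

$$\mathcal D(t)=\|\theta\|_{H^1_\delta}+\|\varphi_t\|+\|L\varphi\|.$$

**Lemma 15.** *Let $0<Z<3$. If $W$ solves (2.6)–(2.7) with arbitrary $f_1,f_2$, and $W(t_1)=0$, then*

$$\int_{t_1}^{t_2}\mathcal D^2\,dt\lesssim\int_{t_1}^{t_2}\big(\|f_1\|_{(H^1_{-\delta})'}^2+\|f_2\|^2\big)\,dt,$$

*uniformly in $t_2>t_1$.*

*Proof.* Extend $f_1,f_2$ by zero and take the Laplace transform. By Plancherel's theorem, it suffices to bound $\|\theta\|_{H^1_\delta}+|\sigma|\|\varphi\|+\|L\varphi\|$ uniformly for $\operatorname{Re}\sigma>0$ and $k=0$.

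By Lemma 3, $\theta=\Theta\varphi+\theta_1$ with $\|\theta_1\|_{H^1_\delta}\lesssim\|f_1\|$. By (3.2) and (3.7), $\|\Theta\varphi\|_{H^1_\delta}\lesssim|\sigma|\|\varphi\|+\|L\varphi\|$. Also $\mathcal M\varphi=f:=f_2-\rho(\theta_1)_\Gamma$. So we only need

$$|\sigma|\|\varphi\|+\|L\varphi\|\lesssim\|f\|.$$

By Lemmas 5 and 6, the left-hand side is at most a constant times

$$\|f\|+(1+|\sigma|^{1/2})\|\varphi\|+\varepsilon^{1/2}\|L\varphi\|.$$

This suffices for large $\sigma$.

For bounded $\sigma$, the holomorphic functions $\mathcal E^\varepsilon(\sigma,0)/\sigma$ converge to a function without zeros in $\{\operatorname{Re}\sigma\ge0\}$. Hence $|\mathcal E^\varepsilon(\sigma,0)|\gtrsim|\sigma|$. By Schwarz's lemma, $\|L\varphi^{\sigma,0}\|\lesssim|\sigma|$. The bound now follows from (3.11) and Lemma 8. ∎

*Proof of Theorem 3(2).* Fix $t_0>0$ such that $V\ge3c^0/4$ for $t\ge t_0$. Let $\eta_0>0$ be small. Take $t_1\ge t_0$ so large that

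$$\eta_1:=\sup_{t\ge t_1}\|u^0(t)-U^0\|_\infty<\eta_0.$$

Let $W$ be the difference between the solution and the wave, translated so that $\bar\varphi(t_1)=0$. Let $t^*_\varepsilon\le\infty$ be the first time after $t_1$ at which $\|\theta\|_\infty=\eta_0$. By part (1) and (2.1), $t^*_\varepsilon\to\infty$.

By Lemma 12, $-\bar\xi'\ge c^0/2$ on $[t_0,t^*_\varepsilon)$. Lemma 14 and (2.1) then give $|\theta|\le Ce^{2\delta x}$ up to time $t^*_\varepsilon$, with $C$ independent of $\eta_0$ and $t_1$. Hence

$$[\theta]+\|\theta\|_{L^2_\delta}\lesssim\|\theta\|_\infty^{1/2}.$$

By Lemmas 1 and 12, $\|\varphi_y\|_\infty$ is also as small as we like on $[t_1,t^*_\varepsilon)$, if $\eta_0$ and then $\varepsilon$ are small. So the same is true of $|W|_\flat$. Moreover (2.5), (2.8) and (3.7) give

$$\|f_1\|+\|f_2\|\lesssim|W|_\flat\,\mathcal D.$$

Apply Lemma 15 to $\chi(t)W$, where $\chi(t_1)=0$ and $\chi=1$ after $t_1+1$. For small $\eta_0$ the nonlinear terms are absorbed, and we get

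$$\int_{t_1+1}^{t^*_\varepsilon}\mathcal D^2\,dt\le C\sup_{[t_1,t_1+1]}\big(\|\theta\|_{L^2_\delta}^2+\|\varphi\|^2\big)\le C\eta_1+o(1).$$

If $t^*_\varepsilon$ were finite, Lemma 11 and (2.1) would bound the left-hand side below by a positive constant that depends on $\eta_0$ but not on $t_1$ or $\varepsilon$. This is impossible when $t_1$ is large and $\varepsilon$ small. So $t^*_\varepsilon=\infty$. As $\eta_0$ is arbitrarily small, the convergence $u^\varepsilon\to u^0$ is uniform in time.

Finally, $\mathcal D\in L^2(t_1+1,\infty)$. Hence the distance in $X_1$ from $W(t)$ to $\mathcal T$ tends to zero along a sequence of times. Theorem 2(3) completes the proof. ∎

## 5. Effect of the striations

Consider the law (1.3). A single material has $Z=Eb/g$, whatever its prefactor. By Theorem 2, its planar flame is stable if $Eb/g<\frac32+\sqrt2$ and unstable if $Eb/g>3$.

**Theorem 4.**

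1. *Let $\lambda<\infty$, and let $a,b,g,E$ be any positive constants. There are two-layer media, in which only $A$ varies, with $Z$ arbitrarily large. Their waves are unstable for small $\varepsilon$.*
2. *There are two materials, each with $Eb/g=4$, whose laminate has stable waves for small $\varepsilon$, in every regime (A4).*

*Proof.* (1) Let $A_d=1+d^{-1}\mathbf 1_{(0,d)}$ on one period. Let $C(\omega)$ be the speed of the cell problem with rate $\omega A_d$. It is differentiable, as in Lemma 1. With $\alpha=\arctan w_z$, the cell problem reads

$$\lambda(\sin\alpha)_z=\omega A_d-C(\omega)\cos\alpha.$$

Thus $C(\omega)\int_0^1\cos\alpha=2\omega$, and the total variation of $\sin\alpha$ over a period is at most $4\omega/\lambda$. For $\omega=\lambda/4$ we get $|\sin\alpha|\le\frac12$, and so $C(\lambda/4)\le\lambda$. For $\omega=3\lambda$, integrating over $(0,d)$ gives $2\lambda\ge3\lambda-d\,C(3\lambda)$, and so $C(3\lambda)\ge\lambda/d$.

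By the mean value theorem, some $\omega$ satisfies

$$\frac{\omega C'(\omega)}{C(\omega)}\ge\frac{\ln(1/d)}{\ln12}.$$

Choose $A=\omega e^{E/T_*}A_d$. Then $\mathfrak c(T)=C(\omega e^{E/T_*-E/T})$, and

$$Z=\frac E{T_*}\,\frac{\omega C'(\omega)}{C(\omega)}\to\infty\qquad\text{as }d\downarrow0.$$

(2) Take layers of equal width with $(E,b,g)=(4,1,1)$ and $(36,9,81)$. Then $T_*=41/5$. Choose $A=e^{E/T_*}$, so that $R(\cdot,T_*)=1$ and $w=0$. By (1.5), $Z=\bar E/T_*=100/41<\frac32+\sqrt2$. ∎

## 6. Concluding remarks

For thin layers, the function $\mathfrak c$ governs the propagation. Its value at $T_*$ is the speed found in [1], and its logarithmic derivative there decides whether the corresponding wave is stable. Above the threshold, the stationary formula describes an unstable solution. Periodic flames then still follow (4.2) on bounded time intervals. This is the model in which pulsations and period doubling were found in [9, 10].

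Several questions remain open. We have not treated the critical case $Z=Z_*$, nor periods of order one. When $\lambda=0$ the weight $m$ degenerates, and the proof of Lemma 7 no longer applies. Finally, Theorem 3 concerns data with the period of the medium. For data that vary on the macroscopic scale and $\mu_0=0$, we expect a limit in which the heat equation is coupled to a Hamilton–Jacobi equation. We do not know how to bound the slope uniformly in that case.

## Appendix A. Technical proofs

### A.1. Proof of Theorem 1

We use two classical results. First, the generator of an analytic semigroup on a Hilbert space has maximal $L^p$ regularity for $1<p<\infty$. This holds on the half-line if the semigroup is exponentially stable [7].

Second, suppose that $(\mathcal A,\mathcal F):X\to\mathcal B(X_1,X_0)\times X_0$ is locally Lipschitz and that each $\mathcal A(W)$ has maximal regularity. Then $W_t+\mathcal A(W)W=\mathcal F(W)$ has unique maximal solutions in our class, and they depend continuously on the data [14, Section 2].

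Write (2.2) as

$$u_t+\mathcal A_1(\xi_y)u=\mathcal G(u)\xi_t.$$

By (2.5), $\mathcal G(u):L^2\to(H^1_{-\delta})'$ is affine in $u$, with norm at most $C(1+[u])$. Substituting (2.3) for $\xi_t$ gives a system of the above form, with $\mathcal A$ triangular. Its first diagonal entry $\mathcal A_1$ comes from a form satisfying Gårding's inequality. The second one, $-\mu(1+\xi_y^2)^{-1}\partial_y^2$, is self-adjoint and nonnegative for an equivalent scalar product. Solving the resolvent equation first for the front and then for the temperature shows that $\mathcal A$ is sectorial. This gives local well-posedness.

For perturbations on $\mathbb R$ there are additional terms containing $\nabla U$. Summing over the periods gives

$$\Big|\int_SbGU_x\psi\Big|\le C\|G\|_{L^2}\|\psi\|_{H^1_{-\delta}},\qquad\|\varphi_y\nabla U\|_{L^2_\delta}^2\le C\|\varphi_y\|_{L^2}\|\varphi_y\|_{H^1},$$

and the same proof applies. The operator $\mathcal L$ differs from $-\mathcal A$, evaluated at the wave, by a bounded operator from $X$ to $X_0$. So it generates an analytic semigroup. The same holds for $\mathcal L(k)$, uniformly in $k$.

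Suppose finally that $t_+<\infty$ and that $\xi_y$ is bounded. By Step 1 of Appendix A.3, $\xi_y$ is uniformly continuous near $t_+$, and $\xi_t,\xi_{yy}\in L^9$ there. Freeze $\mathcal A_1$ at $t_+$. On a short final interval, the variation of $\mathcal A_1$ and the norm $\|\xi_t\|_{L^9(L^2)}$ are small. Maximal regularity then bounds $u$ in the solution class up to $t_+$. The solution therefore has a limit in $X$ and can be continued, a contradiction. ∎

### A.2. Proof of Lemma 2

Let $\operatorname{Re}s\ge0$ and $q\ge0$. Then $\Delta=0$ if and only if $r$ equals

$$r_1:=\frac{Z(1+s)}{s+Z+\beta q}.$$

We have $\operatorname{Re}r_1>0\ge\operatorname{Re}(1-r)$. So this is equivalent to $r_1^2-r_1=s+q$, that is, to $s^3+p_2s^2+p_1s+p_0=0$ with

$$
\begin{aligned}
p_2&=Z(3-Z)+(1+2\beta)q,\\
p_1&=Z+(2+3\beta)Zq+\beta(\beta+2)q^2,\\
p_0&=q(Z+\beta q)^2+\beta Zq.
\end{aligned}
$$

For $q=0$ the cubic is $s(s^2+Z(3-Z)s+Z)$, which proves (2).

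For $q>0$ we have $p_0,p_1>0$. Let $H=p_2p_1-p_0$. By the Routh–Hurwitz criterion, all roots have negative real part if $H>0$, and some root has positive real part if $H<0$.

As a cubic in $Z$, $H$ has a nonnegative constant term, a positive linear coefficient and a negative leading coefficient. By Descartes' rule, it has exactly one positive zero $Z_c(q)$, where it changes from positive to negative. We put $Z_c(0)=3$ and

$$Z_*(\beta)=\inf_{q\ge0}Z_c(q).$$

This proves (1).

For $Z\le3$, the coefficients of $\beta$, $\beta^2$ and $\beta^3$ in $H$ are nonnegative. So $Z_*$ is nondecreasing. For $\beta=0$ and $Z=\frac32+\sqrt2$, we have $Z(3-Z)=\frac14$ and

$$H=2Z\big(q-\tfrac{\sqrt2}4\big)^2.$$

This gives $Z_*(0)=\frac32+\sqrt2$. For $Z=3$,

$$H=q\big[3(\beta-2)+(6+15\beta+18\beta^2)q+2\beta(1+\beta)^2q^2\big].$$

This is nonnegative for all $q\ge0$ exactly when $\beta\ge2$. ∎

### A.3. Proof of Lemma 11

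We use the following form of the De Giorgi–Nash–Moser theorem [15, Chapter III, §§8 and 10]. In dimension at most two, consider

$$\zeta_t-\operatorname{div}(\mathbf A\nabla\zeta)+\mathbf B\cdot\nabla\zeta=\operatorname{div}\mathbf F,$$

with $\mathbf A$ bounded and uniformly elliptic, and $\mathbf B,\mathbf F\in L^9$. Weak solutions are locally bounded and Hölder continuous, in terms of these data and of their local $L^2$ norm. This holds up to the initial time for Lipschitz initial data.

**1. The front.** Divide $y$, $t$ and $\xi$ by $\mu$. The new period $\varepsilon/\mu$ is bounded, and (2.3) becomes

$$\xi_t-(1+\xi_y^2)^{-1}\xi_{yy}=F,\qquad|F|\le R_M\sqrt{1+K^2}.$$

Initially $|\xi_{yy}|\le K_0$. Differentiating in $y$ gives a divergence-form equation for the bounded function $\xi_y$, which is therefore uniformly Hölder continuous.

The leading coefficient is now uniformly continuous. By (4.5), $\xi$ has bounded oscillation on unit boxes. The local $W^{2,1}_9$ estimate [15, Chapter IV, §§9–10] bounds $\xi_t$ and $\xi_{yy}$ in $L^9$ on these boxes. The velocity $\xi_t$ is unchanged by the scaling, and $\mu\lesssim1$. Summing over the boxes gives the claim in the original variables.

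**2. The temperature.** Fix $(x_0,t_0)$, and let

$$\zeta=e^{-|x-x_0|}\big(u-u(x_0,0,t_0)\big).$$

By (4.3) and (4.4), $\|\zeta(t_0)\|_{L^2}\lesssim1$. Test (2.2) with $e^{-|x-x_0|}\zeta$ and use (2.4). This gives

$$\frac d{dt}\int b\zeta^2+\frac1C\|\zeta\|_{H^1}^2\le C\|\zeta\|_{L^2}^2+C\|\xi_t\|\big(\|\zeta\|_{L^2}^{1/2}\|\zeta\|_{H^1}^{3/2}+\|\zeta\|_{H^1}\big).$$

After Young's inequality, the right-hand side can be replaced by $C(1+\|\xi_t\|^4)(1+\|\zeta\|_{L^2}^2)$. By Step 1 and Gronwall's lemma, $\zeta$ is bounded in $L^\infty(L^2)\cap L^2(H^1)$ on $[t_0,t_0+2]\cap[0,t_\varepsilon]$.

Write the right-hand side of (2.2) as $-\int_Sg\xi_t\psi_x$, and extend $u$ evenly across $x=0$. Then use $\int_0^yb$ as the new transverse variable, which removes the factor $b$ in front of $u_t$. The equation now has the form recalled above, with $|\mathbf B|+|\mathbf F|\lesssim|\xi_t|$. This gives the Hölder bound. ∎

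For fixed $\varepsilon$, the same local estimates apply on compact subintervals of $[0,t_+)$ without assuming (4.3), since $u\in C(L^2_\delta)$. They show that $u$ is uniformly continuous there and tends to zero uniformly as $x\to-\infty$. This justifies the continuation argument of Section 4.2.

## Appendix B. Main notations

| Symbol | Meaning |
|---|---|
| $\bar f$, $\langle f\rangle$ | mean value over one period |
| $\mathfrak c(T)$, $w^T$ | solution of the cell problem (1.4) |
| $T_*$, $c^0$, $U^0=T_*e^{\ell x}$ | front temperature, speed and profile of the homogenized wave |
| $Z$, $Z_*(\beta)$ | effective Zeldovich number and its threshold |
| $(c,v,U)$, $h=v_y$ | travelling wave of period $\varepsilon$ and its slope |
| $W=(\theta,\varphi)$ | perturbation of the temperature and of the front |
| $L$, $m$ | linearized front operator and its symmetrizing weight |
| $\sigma$, $k$, $\mathcal E^\varepsilon$ | spectral parameter, Bloch frequency and Evans function |
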